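# Supersymmetric D$p$ brane actions to all orders in fermions in Kundt backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

The light cone gauge D3 brane action is known to all orders in fermions in the maximally supersymmetric plane wave. We extend this result to every D$p$ brane and to every type IIA or IIB solution that has a Kundt null congruence with aligned fluxes and dilaton. No supersymmetry or isometry is assumed. The class includes pp-waves, warped Minkowski and AdS vacua, near-horizon geometries, and aligned waves propagating on them. The Wess-Zumino term is exactly quadratic in fermions, and the Born-Infeld determinant is an explicit quartic polynomial. We prove that the structure responsible for this truncation occurs in no other background. We also determine exactly which brane configurations admit the gauge, and give a first-order Lagrangian polynomial in the fermions.

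## 1 Introduction

The $\kappa$-symmetric D-brane action is known in an arbitrary type II superspace [2]. Its component form requires the expansion of the superfields in 32 fermionic coordinates, which has been completed only in special cases. These include flat space [3], $AdS_5\times S^5$ [4] and $AdS_4\times CP^3$ [5]. Metsaev [1] treated the D3 brane in the maximally supersymmetric plane wave by the supercoset method, and found a simple action in the light cone gauge $\Gamma^+\Theta=0$. In a general bosonic background the D$p$ brane actions are known to second order in fermions [6], and the D2 brane has been expanded to fourth order [7].

More is known for the fundamental string. Its light cone action is quadratic in pp-wave backgrounds [8]. It is quartic when the fields are independent of the light cone coordinates and carry light cone indices only in $+-$ pairs [9,10]. These results rest on counting light cone indices, an idea that we borrow. Wulff [10] also derived the equations for the $\Theta$-dependence of the superfields that we use below.

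Here we consider bosonic solutions of IIB or massless IIA supergravity which locally take the form

$$ds^2=2du\,(dv+V du+W_i dy^i)+h_{ij}(u,y)\,dy^idy^j , \tag{1.1}$$

$$\partial_v\phi=0,\qquad du\wedge\iota_\ell H=0,\qquad du\wedge \iota_\ell F_n=0,\qquad \ell=\partial_v . \tag{1.2}$$

The functions $V$, $W_i$, the NS flux $H$ and the RR fluxes $F_n$ may depend on all ten coordinates. We call these *aligned Kundt backgrounds*. The plane wave of [1] is one member of this infinite-dimensional class.

Our main result is eq. (4.9), the complete light cone action of every D$p$ brane in every such background. To our knowledge, all-order D-brane actions have not previously been given for a class of this generality. The same formulas extend the string results of [8–10] to the whole class.

In Section 2 we state the superspace results that we use and express the Wess-Zumino (WZ) term through them.

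In Section 3 we show that the field equations promote (1.1), (1.2) to conditions on all covariant derivatives of the background.

In Section 4 we derive the action.

In Section 5 we prove the converse and find when the gauge can be imposed.

In Section 6 we fix the bosonic light cone gauge. Section 7 contains conclusions.

Appendix A lists conventions and Appendix B computes the quartic term.

## 2 General form of D$p$ brane action

The world-volume fields are $x$, $\Theta=(\theta^1,\theta^2)$ and $A$. For unit tension,

$$\mathcal L=\mathcal L_{\rm BI}+\mathcal L_{\rm WZ},\qquad \mathcal L_{\rm BI}=-e^{-\Phi}\sqrt{-\det M},\qquad \mathcal L_{\rm WZ}=[\mathbf C\wedge e^{\mathcal F}], \tag{2.1}$$

$$M_{mn}=E^a_mE_{na}+\mathcal F_{mn},\qquad \mathcal F=dA+\mathbf B .$$

Square brackets around a form denote the coefficient of $d\xi^0\wedge\dots\wedge d\xi^p$. At $\Theta=0$ the superfields $\Phi,E^a,\mathbf C,\mathcal F,M$ reduce to $\phi,e^a,C,f$ and $\mu=g+f$. We assume that the induced metric $g$ is Lorentzian and that $\det\mu<0$. Upper indices on $M$ and $\mu$ denote inverse matrices. Total derivatives are dropped throughout.

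The background enters through the operators

$$D_a=\nabla_a+\tfrac18H_{abc}\Gamma^{bc}\sigma+\tfrac18S\Gamma_a\equiv\partial_a+\mathcal A_a,\qquad U_{ab}=[D_a,D_b],$$

$$T=\tfrac i2\partial_a\phi\,\Gamma^a+\tfrac i{24}H_{abc}\Gamma^{abc}\sigma+\tfrac i{16}\Gamma_aS\Gamma^a , \tag{2.2}$$

where $\sigma={\rm diag}(1,-1)$ and $S$ is the RR bispinor (A.2).

### 2.1 Superspace input

Let $\delta_\epsilon$ be a displacement with spinor frame components $\epsilon$ and no vector components, accompanied by the shift of $A$ which makes $\delta_\epsilon\mathcal F$ covariant. Denote the spinor vielbeins by $E^I$, the dilatini by $\chi^I$ and the gravitino field strengths by $\psi^I_{ab}$, with $I=1,2$. We use two known results.

**(I) Supergeometry** ([10], Sect. 3). With $\Gamma_m=E^a_m\Gamma_a$, the superspace constraints give

$$\delta_\epsilon\Phi=\bar\epsilon\chi,\qquad \delta_\epsilon M_{mn}=2i\,(\bar\epsilon^1\Gamma_nE^1_m+\bar\epsilon^2\Gamma_mE^2_n). \tag{2.3}$$

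In fermionic normal coordinates, rescale $\Theta\to t\Theta$. Then $d/dt$ acts as $\delta_\Theta$, and

$$E^I=t(D\Theta)^I+O(t^3),\qquad \chi=tT\Theta+O(t^3),\qquad \psi_{ab}=tU_{ab}\Theta+O(t^3). \tag{2.4}$$

Consider the superfields $\Phi,\chi,H_{abc},S,\psi_{ab},R_{abcd}$. Their spinor derivatives, and all components of torsion and curvature, are Lorentz covariant polynomials in these superfields and their vector derivatives.

Commuting derivatives shows that the algebra of such polynomials is closed under $\nabla_\alpha$. Hence the $\Theta$-dependent parts of $\Phi,\chi,E^a,E^I$ and $\mathcal F$ are covariant polynomials in $\Theta$, $\nabla\Theta$, $e^a$, and the background tensors and their covariant derivatives.

**(II) $\kappa$-symmetry** [2]. Define

$$\gamma=\sum_k\frac1{k!}\,d\xi^{m_1}\wedge\dots\wedge d\xi^{m_k}\,\Gamma_{m_1\dots m_k},\qquad \rho=[e^{\mathcal F}\wedge\gamma],\qquad \beta=\frac{\rho}{\sqrt{-\det M}} . \tag{2.5}$$

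Then $\beta^*\beta=(-1)^p$, with $*$ defined in Appendix A. Moreover $\delta_\epsilon\mathcal L=0$ whenever $\Gamma_\kappa\epsilon=\epsilon$, where $\Gamma_\kappa\epsilon=(\beta\epsilon^2,\beta^{-1}\epsilon^1)$.

### 2.2 The Wess-Zumino term

Reversing the orientation changes the signs of $\mathcal L_{\rm WZ}$ and $\Gamma_\kappa$. So $\mathcal L_{\rm BI}-\mathcal L_{\rm WZ}$ is invariant when $\Gamma_\kappa\epsilon=-\epsilon$. Splitting an arbitrary $\epsilon$ into eigenvectors of $\Gamma_\kappa$, we get

$$\delta_\epsilon\mathcal L_{\rm WZ}=-\delta_{\Gamma_\kappa\epsilon}\mathcal L_{\rm BI}. \tag{2.6}$$

To evaluate this, put $N^k=[d\xi^k\wedge e^{\mathcal F}\wedge\gamma]$ and $G_{mn}=M_{(mn)}$. For the $q$-form part of $\gamma$ the Clifford algebra gives

$$\Gamma_n\gamma_{(q)}=\iota_n\gamma_{(q+1)}+G_{nk}d\xi^k\wedge\gamma_{(q-1)},$$

$$(-1)^q\gamma_{(q)}\Gamma_n=\iota_n\gamma_{(q+1)}-G_{nk}d\xi^k\wedge\gamma_{(q-1)} .$$

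Since $(p+2)$-forms vanish, $[e^{\mathcal F}\wedge\iota_n\gamma]=-\mathcal F_{nk}N^k$. Therefore

$$\Gamma_n\rho=M_{kn}N^k,\qquad \rho\,\Gamma_n=(-1)^pM_{nk}N^k . \tag{2.7}$$

Insert (2.3) into (2.6), and use (2.7) together with $(\beta^{-1})^*=(-1)^p\beta$. The inverse of $M$ cancels, leaving

$$\delta_\epsilon\mathcal L_{\rm WZ}=[Z(\epsilon)\wedge e^{\mathcal F}],$$

$$Z(\epsilon)=e^{-\Phi}\Big(i\,d\xi^m\wedge(\bar\epsilon^1\gamma E^2_m-\bar\epsilon^2\gamma^*E^1_m)-(-1)^p\bar\epsilon^1\gamma\chi^2-\bar\epsilon^2\gamma^*\chi^1\Big). \tag{2.8}$$

As in [4,1], we integrate over the rescaling parameter:

$$\mathcal L_{\rm WZ}=[C\wedge e^f]+\int_0^1dt\,[Z_t(\Theta)\wedge e^{\mathcal F_t}]. \tag{2.9}$$

Write $D_m\theta^I$ for $(D_m\Theta)^I$. At the lowest order, (2.3), (2.4) and (2.8) give

$$M^{(2)}_{mn}=i\bar\theta^1\Gamma_nD_m\theta^1+i\bar\theta^2\Gamma_mD_n\theta^2, \tag{2.10}$$

and $Z_t(\Theta)=2t\,\Xi+O(t^3)$ with

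$$\Xi=\tfrac12e^{-\phi}\Big(i\,d\xi^m\wedge(\bar\theta^1\gamma D_m\theta^2-\bar\theta^2\gamma^*D_m\theta^1)-(-1)^p\bar\theta^1\gamma(T\Theta)^2-\bar\theta^2\gamma^*(T\Theta)^1\Big). \tag{2.11}$$

In the last two formulas $\Gamma_m$ and $\gamma$ are built from the bosonic vielbein. Together with $\Phi^{(2)}=\frac12\bar\Theta T\Theta$, they reproduce the quadratic action of [6].

## 3 Aligned Kundt backgrounds

Choose the frame $e^+=du$, $e^-=dv+Vdu+W$, where $W=W_idy^i$, together with a $v$-independent orthonormal coframe $e^i$ of $h$. We assign to a frame component its boost weight $w$. A lower $+$ or upper $-$ index counts $+1$, and a lower $-$ or upper $+$ index counts $-1$. We shall prove the following.

*Every frame component of weight $w$ of the spin connection, dilaton, fluxes and curvature, and of all covariant derivatives of the last three, is a polynomial in $v$ of degree at most $w$. In particular, all components of negative weight vanish.*

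Kundt metrics whose curvature has the last property are called degenerate, and are known to be characterized by (3.4) below [11]. Related results for gauge fields are in [12]. We need to show that the type II field equations force this behaviour.

**Fluxes.** By (1.2) each flux can be written as

$$X=X_0+du\wedge dv\wedge X_1+du\wedge X_2, \tag{3.1}$$

where $X_0,X_1,X_2$ contain only the differentials $dy^i$. Wedge products and Hodge duals keep this form, and $(\star X)_0=\pm\star_hX_1$.

The flux equations and Bianchi identities all read $dX=Y$. Here $X$ is $H$, $e^{-2\phi}\star H$ or one of the $F_n$, duals included, and $Y$ is a sum of wedge products of fluxes. The terms containing $dv$ but not $du$ give $\partial_vX_0=0$. The same equation for the dual form gives $\partial_vX_1=0$. The $du\wedge dv$ terms give

$$\partial_vX_2=d_yX_1-Y_1 .$$

The right-hand side is independent of $v$, so $X_2$ is at most linear in $v$.

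**Metric.** Let a prime denote $\partial_v$. Since $\ell_a=\partial_au$,

$$\nabla_a\ell_b=V'\ell_a\ell_b+\ell_{(a}W'_{b)},\qquad \nabla\!\cdot\ell=0 . \tag{3.2}$$

Take the divergence and use $\ell^b\nabla_bW'_a=W''_a-W'^b\nabla_a\ell_b$. Together with $\partial_v\phi=0$ this gives

$$R_{ab}\ell^b=\tfrac12W''_a+\big(V''+\tfrac12\nabla\!\cdot W'\big)\ell_a,\qquad \ell^b\nabla_a\nabla_b\phi=-\tfrac12(W'^i\partial_i\phi)\,\ell_a , \tag{3.3}$$

where $\nabla\!\cdot W'={\rm div}_hW'-(W^iW_i')'$.

The Einstein equation is $R_{ab}+2\nabla_a\nabla_b\phi=\tau_{ab}$, with $\tau$ quadratic in the fluxes. The fluxes have no components of negative weight. Hence $\tau_{-i}=0$, and $\tau_{-+}$ involves only the $v$-independent forms $X_0,X_1$. The $(-i)$ equation and then the $(-+)$ equation imply

$$W''=0,\qquad V'''=0. \tag{3.4}$$

The frame components of $X$ are $X_0$ and $X_1$, of weight 0, and $X_2-W\wedge X_1$, of weight 1. They obey the stated bound on the degree.

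**Derivatives.** The dual frame is

$$e_-=\partial_v,\qquad e_i=e_i{}^j(\partial_j-W_j\partial_v),\qquad e_+=\partial_u-V\partial_v .$$

By (3.4), these operators raise the degree in $v$ by at most $-1$, $0$ and $1$, which are their weights.

Next, $de^+=0$, while $de^i$ has $v$-independent coefficients and contains no $e^-$. The components of $de^-$ along $e^-e^i$, $e^-e^+$, $e^ie^j$ and $e^ie^+$ have degrees at most $0,1,1,2$, which again are their weights. The spin connection is linear in these coefficients, so it obeys the bound. Products and frame derivatives preserve the bound, which therefore holds for the curvature and for all covariant derivatives. This proves the statement.

**Examples.** A warped metric $2e^{2A(y)}du\,d\tilde v+h$ takes the form (1.1) with $v=e^{2A}\tilde v$ and $W=-2v\,dA$, and Poincaré invariant fluxes obey (1.2). This covers all warped $\mathbb R^{1,d-1}$ vacua with $d\ge2$ and all warped $AdS_d$ vacua with $d\geq3$. Warped $AdS_2$ vacua and near-horizon geometries have $V\propto v^2$ and $W\propto v$. The pp-waves have $V'=W=0$ and flat $h$.

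## 4 D$p$ brane action in the light cone kappa symmetry gauge

### 4.1 Truncation

We now impose

$$\Gamma^+\theta^1=\Gamma^+\theta^2=0 . \tag{4.1}$$

Then $\Theta$ and $d\Theta$ have weight $\frac12$. Consider a monomial in a superfield of weight $w$, containing $N_F$ fermions and $n_\pm$ factors $e^\pm$. By (I) the expansion is covariant under constant boosts, so the weights of the factors add up to $w$. By Section 3 every background factor has non-negative weight. Thus

$$\tfrac12N_F\le w+n_+-n_- . \tag{4.2}$$

A scalar has $n_+=0$, a differential form has $n_+\le1$, and $G_{mn}$ has $n_+\le2$. This has the following consequences, all exact.

(i) The dilaton is uncorrected, $\Phi=\phi$, and $\bar\theta^I\chi^I=0$ for each $I$.

(ii) The forms $\mathcal F_t-f$ and $Z_t(\Theta)$ are quadratic in the fermions and proportional to $du$. Hence $Z_t(\Theta)=2t\,\Xi$ and $\Xi\wedge e^{\mathcal F_t}=\Xi\wedge e^f$. The integral (2.9) gives

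$$\mathcal L_{\rm WZ}=[(C+\Xi)\wedge e^f]. \tag{4.3}$$

(iii) The only term of $G_{mn}$ beyond second order is $Q\,\ell_m\ell_n$. Here $\ell_m=\partial_mu$, and $Q$ is quartic in $\Theta$ with no derivatives of $\Theta$.

(iv) We have $\Gamma^+D_m\Theta=\ell_m\Gamma^+\Psi$, where $\Psi=\mathcal A_+\Theta$ and $\mathcal A_a$ is defined in (2.2).

### 4.2 Closed form of the action

Introduce the following bilinears, with no sum over $I$:

$$J_I^{ij}=\bar\theta^I\Gamma^{-ij}\theta^I,\qquad a_I^k=\bar\theta^I\Gamma^k\Psi^I,\qquad s_I^k=\bar\theta^I\Gamma^-(S\Gamma^k\Theta)^I,$$

$$z_I^k=\bar\theta^I\Gamma^-\Gamma^k(T\Theta)^I,\qquad r_{I\,ij}=\bar\theta^I\Gamma^-(U_{ij}\Theta)^I . \tag{4.4}$$

Omitting the label means summing over it, as in $a=a_1+a_2$. We write $I'=3-I$, $\sigma_1=1$ and $\sigma_2=-1$. By (iv),

$$\bar\theta^I\Gamma_nD_m\theta^I=\ell_n\,\bar\theta^I\Gamma^-D_m\theta^I+e^k_n\,\ell_m\,a_I^k .$$

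Eq. (2.10) and (ii), (iii) then give the exact matrix

$$M_{mn}=\mu_{mn}+\alpha_m\ell_n+\ell_m\tilde\alpha_n+Q\,\ell_m\ell_n, \tag{4.5}$$

$$\alpha_m=i\big(\bar\theta^1\Gamma^-D_m\theta^1+a_2^ke^k_m\big),\qquad \tilde\alpha_m=i\big(\bar\theta^2\Gamma^-D_m\theta^2+a_1^ke^k_m\big). \tag{4.6}$$

The quartic function is the same for all $p$. In Appendix B we find

$$\begin{aligned}Q={}&-\tfrac14\,a\cdot a-\tfrac1{96}\,a\cdot s+\tfrac1{192}\,J^{ij}\,\bar\Theta\Gamma_iS\Gamma_j\Psi\\
&+\sum_I\Big(\tfrac1{16}J_I^{ij}r_{I'ij}-\tfrac1{24}J_I^{ij}\,\bar\theta^I\Gamma_i(U_{j+}\Theta)^I-\tfrac1{48}\sigma_IH_{ijk}J_I^{ij}a_I^k\\
&\qquad\qquad+\tfrac i6\,z_I\cdot a_I+\tfrac i{48}\,z_I\cdot s_{I'}\Big).\end{aligned} \tag{4.7}$$

The correction to $\mu$ in (4.5) has rank at most two, so the determinant reduces to a $2\times2$ one. With $\langle X,Y\rangle=X_m\mu^{mn}Y_n$,

$$\frac{\det M}{\det\mu}=\det\begin{pmatrix}1+\langle\ell,\alpha\rangle&\langle\ell,\ell\rangle\\ \langle\tilde\alpha+Q\ell,\alpha\rangle&1+\langle\tilde\alpha+Q\ell,\ell\rangle\end{pmatrix}. \tag{4.8}$$

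The two terms of sixth order cancel, and we obtain the main result.

*In every aligned Kundt background and for every $p$, the D$p$ brane Lagrangian in the gauge (4.1) is, to all orders in fermions,*

$$\boxed{\begin{aligned}\mathcal L&=-e^{-\phi}\sqrt{-\det(g+f)}\;\sqrt{\Delta}+[(C+\Xi)\wedge e^f],\\[2pt] \Delta&=\big(1+\langle\ell,\alpha\rangle\big)\big(1+\langle\tilde\alpha,\ell\rangle\big)+\langle\ell,\ell\rangle\big(Q-\langle\tilde\alpha,\alpha\rangle\big),\end{aligned}} \tag{4.9}$$

*with $\Xi$, $\alpha$, $\tilde\alpha$ and $Q$ given by (2.11), (4.6) and (4.7).*

The symmetric and antisymmetric parts of (4.5), at $A=0$, also give the exact light cone Green-Schwarz action in these backgrounds.

### 4.3 Examples

**pp-waves.** Let $V'=W=0$, $h_{ij}=\delta_{ij}$ and $\phi=\phi(u)$, and let all fluxes have the form $du\wedge X_2(u,y)$. All weight zero components of the connection, curvature, fluxes and $d\phi$ vanish. Hence $a_I=Q=0$ for arbitrary profiles.

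For the maximally supersymmetric wave, $F_{+1234}=F_{+5678}=4\nu$, this leaves

$$M_{mn}=\mu_{mn}+i\ell_n\bar\theta^1\Gamma^-\partial_m\theta^1+i\ell_m\bar\theta^2\Gamma^-\partial_n\theta^2+2i\nu\,\ell_m\ell_n\,\bar\theta^1\Gamma^{-1234}\theta^2 .$$

For $p=3$ the fermionic part of the WZ form is

$$-\tfrac i2\,du\wedge\Big(f\wedge(\bar\theta^1\Gamma^-d\theta^2+\bar\theta^2\Gamma^-d\theta^1)+\tfrac12dy^i\wedge dy^j\wedge(\bar\theta^1\Gamma^{-ij}d\theta^2-\bar\theta^2\Gamma^{-ij}d\theta^1)\Big).$$

These agree with the light cone metric, field strength and WZ term in Section 4 of [1]. The dictionary is $\Theta=\sqrt2\,\Theta_{[1]}$ and $\nu=-{\rm f}$, after the reflection $x\to-x$ made there.

**NS backgrounds $\mathbb R^{1,1}\times\mathcal M_8$.** Here $a_I$, $S$ and $U_{j+}$ vanish. Let $R^{(I)}$ be the curvature of $\omega+\frac12\sigma_IH$, which obeys $R^{(1)}_{ijkl}=R^{(2)}_{klij}$. Then

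$$Q=\tfrac1{32}R^{(1)}_{ijkl}J_2^{ij}J_1^{kl}.$$

This is the familiar four-fermion coupling of the supersymmetric sigma model. It is non-zero for $K3\times\mathbb R^4$, so the bound in (iii) is attained.

## 5 Range of validity

### 5.1 Necessity of the Kundt and alignment conditions

Formula (4.9) rests on the fact that every fermionic term carries a factor $e^+$. We now show that this property characterizes our class, already at second order.

*Take any bosonic solution, any null line field $\ell=e_-$, and $\Theta$ obeying (4.1). The expressions $M^{(2)}$ and $\Xi$ vanish identically on setting $e^+=0$ if and only if the background is aligned Kundt with respect to $\ell$.*

Sufficiency was shown in Section 4. For necessity, set $e^+=0$ in (2.10) and let the index $b$ run over $-$ and the transverse values. We obtain

$$\begin{aligned}M^{(2)}_{mn}={}&-\tfrac i2e^k_ne^b_m\big(\omega_{b-l}+\tfrac12H_{b-l}\big)J_1^{kl}-\tfrac i2e^k_me^b_n\big(\omega_{b-l}-\tfrac12H_{b-l}\big)J_2^{kl}\\&+\tfrac i4e^k_ne^j_m\,\bar\theta^1\Gamma_kP\Gamma_j\theta^2 ,\end{aligned} \tag{5.1}$$

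where $P$ is the off-diagonal block of $S$. The three terms have different degrees in $\theta^1$, so each must vanish.

The 28 bilinears $J_I^{kl}$ are linearly independent. The first two terms therefore give $\omega_{b-l}=H_{b-l}=0$. The condition on $H$ is its alignment. The condition on $\omega$ says that $\ell$ is geodesic, with no expansion, shear or twist. This is the Kundt condition, which is locally equivalent to (1.1) [11].

Only the components $F_{-i_1\dots i_{n-1}}$ contribute to the third term. The pairing defined by $\Gamma^-$ is non-degenerate on $\ker\Gamma^+$. Antisymmetrized products of transverse gamma matrices are independent there, up to the duality which relates $F_n$ to $F_{10-n}$. Hence all these components vanish, and the RR fluxes are aligned.

The only component of negative weight that can still occur in (2.11) is $\partial_-\phi$. The purely transverse $q$-form part of $\Xi$ is then

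$$\tfrac i2e^{-\phi}\,\partial_-\phi\;\bar\theta^1\Gamma^-\gamma_{(q)}\theta^2 .$$

Taking $q=0$ in IIB or $q=1$ in IIA gives $\partial_-\phi=0$, which completes the proof.

### 5.2 Admissibility of the gauge

The gauge (4.1) is admissible at a bosonic configuration if no non-zero $\kappa$-parameter is annihilated by $\Gamma^+$. The 16 gauge directions and the 16 directions kept by (4.1) are then complementary. Terms of higher order in $\Theta$ are nilpotent and do not affect this.

*The gauge is admissible if and only if $\langle\ell,\ell\rangle\ne0$. It fails exactly where $\ell$ is tangent to the brane and $\ell^nf_{nm}\propto\ell_m$.*

We use the fact that $\beta$ implements a Lorentz transformation (cf. [13]). By (2.7), for any vector $X$,

$$\beta\,(X\cdot\Gamma)\,\beta^{-1}=(-1)^p\,(\Lambda X)\cdot\Gamma .$$

Here $\Lambda=-1$ on normal vectors and $(\Lambda X)^l=X^n\mu_{nk}\mu^{lk}$ on tangent vectors. Since $\mu_{nk}=2g_{nk}-\mu_{kn}$,

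$$\ell\cdot\Lambda\ell=2\langle\ell,\ell\rangle-\ell_\parallel^2-\ell_\perp^2=2\langle\ell,\ell\rangle . \tag{5.2}$$

A $\kappa$-parameter $(\eta,\beta^{-1}\eta)$ obeys (4.1) precisely when both $\ell\cdot\Gamma$ and $(\Lambda\ell)\cdot\Gamma$ annihilate $\eta$. If (5.2) is non-zero, their anticommutator forces $\eta=0$. If it is zero, the two real null vectors are proportional and eight parameters survive. This proves the first assertion.

For the second, suppose $\Lambda\ell=c\,\ell$. The normal and tangent parts of this equation are

$$(1+c)\,\ell_\perp=0,\qquad (1-c)\,\ell_m+(1+c)\,\ell^nf_{nm}=0 .$$

The value $c=-1$ would make $\ell$ normal and hence spacelike. So $c\neq-1$, which gives $\ell_\perp=0$ and $\ell^nf_{nm}\propto\ell_m$. Conversely, these two conditions imply $\mu^{mn}\ell_n\propto\ell^m$, and so $\langle\ell,\ell\rangle=0$.

## 6 First-order form of the light cone action

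Suppose that $\ell$ is not tangent to the brane. The gauge (4.1) is then admissible, the surfaces of constant $u$ are spacelike, and we may set $\xi^0=u$. Let $r,s$ be spatial indices. We start from the first-order Lagrangian of [14], which is equivalent to (2.1):

$$\begin{aligned}\mathcal L={}&\Pi_aE^a_0+\mathcal E^r\mathcal F_{0r}-\lambda^r(\Pi_aE^a_r+\mathcal E^s\mathcal F_{rs})\\&-\tfrac\lambda2\big(\Pi^a\Pi_a+\mathcal E^r\mathcal E^sG_{rs}+e^{-2\Phi}\det M_{rs}\big)+\mathcal L_{\rm WZ}.\end{aligned} \tag{6.1}$$

By Section 4 and Appendix B, the exact vielbeins are

$$E^+=du,\qquad E^k=e^k+\tfrac i2a^kdu,\qquad E^-=e^-+\tfrac i2\bar\Theta\Gamma^-D\Theta+\big(\tfrac12Q+\tfrac18a\cdot a\big)du . \tag{6.2}$$

Since $\ell_r=0$, the spatial block $M_{rs}=\mu_{rs}$ contains no fermions. The variable $\Pi_+$ enters linearly and imposes $\lambda=1/\Pi_-$. What remains is

$$\begin{aligned}\mathcal L={}&\mathcal L_0+\tfrac i2\Pi_-\bar\Theta\Gamma^-(D_0-\lambda^rD_r)\Theta+\tfrac i2\Pi_ka^k+\tfrac12\mathcal E^r(\tilde\alpha_r-\alpha_r)\\&+[\Xi\wedge e^f]+\Pi_-\big(\tfrac12Q+\tfrac18a\cdot a\big),\end{aligned} \tag{6.3}$$

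where the bosonic part is

$$\begin{aligned}\mathcal L_0={}&\Pi_-e_0^-+\Pi_ke_0^k+\mathcal E^rf_{0r}-\lambda^r(\Pi_-e^-_r+\Pi_ke^k_r+\mathcal E^sf_{rs})\\&-\frac{\Pi_k\Pi_k+\mathcal E^r\mathcal E^sg_{rs}+e^{-2\phi}\det\mu_{rs}}{2\Pi_-}+[C\wedge e^f].\end{aligned} \tag{6.4}$$

The exact Lagrangian (6.3) is a polynomial of degree at most four in the fermions. Because $\Xi\propto du$, their time derivative occurs only in $\frac i2\Pi_-\bar\Theta\Gamma^-\partial_0\Theta$. Light cone Hamiltonians for the D3 brane in the maximally supersymmetric wave were studied in [15].

## 7 Conclusions

We have obtained the complete light cone action (4.9) of all D$p$ branes in all aligned Kundt backgrounds. Beyond the known quadratic couplings it requires a single function $Q$, which is shared by all the branes and by the fundamental string. The simplification found in [1] therefore follows from null alignment and does not require maximal supersymmetry.

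The results are classical and local, and concern a single brane in a bosonic background. Two problems remain open.

1. The configurations excluded in Section 5.2 include a static brane without flux extended along both light cone directions. Expanding around it requires another gauge, such as the covariant one used in [1], and we claim no truncation in that case.

2. The weight argument should carry over to M2 and M5 branes in eleven-dimensional Kundt backgrounds.

## Appendix A: Notation and conventions

Frame indices are $a=(+,-,i)$ with $i=1,\dots,8$ and $\eta_{+-}=1$. World-volume indices run over $0,\dots,p$. The metric is in the string frame, and (anti)symmetrization has unit weight.

The $32\times32$ matrices $\Gamma_a$ obey $\{\Gamma_a,\Gamma_b\}=2\eta_{ab}$, and $\nabla_a=\partial_a+\frac14\omega_{abc}\Gamma^{bc}$ on spinors. The Majorana-Weyl spinors $\theta^1,\theta^2$ have equal chirality in IIB and opposite chirality in IIA. A bar denotes the Majorana conjugate, and bilinears of doublets include a sum over $I$.

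The operation $*$ reverses products and sends $\Gamma_a\to-\Gamma_a$. For anticommuting spinors,

$$\overline{X\eta}=\bar\eta X^*,\qquad \bar\eta X\zeta=\bar\zeta X^*\eta . \tag{A.1}$$

The field strengths are $H=dB$ and $F=dC+H\wedge C$, and

$$S=\begin{pmatrix}0&P\\P^*&0\end{pmatrix},\qquad P=\tfrac12e^\phi\sum_n\frac{(-1)^{n-1}}{n!}F_{a_1\dots a_n}\Gamma^{a_1\dots a_n}. \tag{A.2}$$

Here $n=1,3,\dots,9$ in IIB and $n=2,4,6,8$ in IIA. The signs in $F_{10-n}=\pm\star F_n$ are such that dual forms contribute equally to $P\Gamma_a\theta^2$. Our connection, curvature and RR fields differ in sign from those of [10].

## Appendix B: The quartic term

Let $\Omega^I_{ab}=\Omega_{ab}+\frac12\sigma_IE^cH_{cab}$, where $\Omega$ is the superconnection, and let a dot denote $d/dt$. Split into components $I=1,2$, eqs. (3.10)–(3.13) and (3.15) of [10] become

$$\dot E^a=i\bar\Theta\Gamma^aE, \tag{B.1}$$

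$$\begin{aligned}\dot E^I={}&d\theta^I+\tfrac14\Omega^I_{ab}\Gamma^{ab}\theta^I+\tfrac18E^a(S\Gamma_a\Theta)^I\\&-\theta^I(\bar E^I\chi^I)+E^I(\bar\theta^I\chi^I)+\Gamma_a\chi^I(\bar\theta^I\Gamma^aE^I),\end{aligned} \tag{B.2}$$

$$\dot\Omega^I_{ab}=i\sigma_IH_{abc}\bar\theta^I\Gamma^cE^I-\tfrac i4\bar\Theta\Gamma_{[a}S\Gamma_{b]}E-iE^c\bar\theta^{I'}\Gamma_c\psi^{I'}_{ab}+2iE^c\bar\theta^I\Gamma_{[a}\psi^I_{b]c}, \tag{B.3}$$

$$\begin{aligned}\dot P={}&(\bar\Theta\chi)P-\theta^1\bar\chi^1P-P\chi^2\bar\theta^2+\Gamma_a\chi^1\bar\theta^1\Gamma^aP+P\Gamma^a\theta^2\bar\chi^2\Gamma_a\\&+2i\big(\Gamma^{ab}\theta^1\bar\psi^2_{ab}-\psi^1_{ab}\bar\theta^2\Gamma^{ab}\big).\end{aligned} \tag{B.4}$$

In these four equations $H$, $S$ and $P$ are superfields. A superscript in parentheses will denote the order in $\Theta$.

By (B.1) and (4.2), $E^+=du$ and $E^k=e^k+\frac i2a^kdu$ exactly, while $E^-$ ends with

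$$E^{-(4)}=\tfrac i4\bar\Theta\Gamma^-E^{(3)}\propto du .$$

Define $K$ by $3\bar\Theta\Gamma^-E^{(3)}=K\,du$. From $G=2E^+E^-+E^kE^k$ we get

$$Q=\tfrac i6K-\tfrac14\,a\cdot a . \tag{B.5}$$

To find $K$, we contract the $t^2$ term of (B.2) with $\bar\theta^I\Gamma^-$ and sum over $I$. In the gauge (4.1), the bilinears $\bar\theta^I\Gamma^-\theta^I$ and $\bar\theta^I\chi^I$ vanish. The bilinear $\bar\theta^I\Gamma^-\Gamma^{ab}\theta^I$ is non-zero only for transverse $a,b$. Also $\bar\theta^I\Gamma^-\Gamma^+\chi^I=2\bar\theta^I\chi^I=0$, so only transverse values of $a$ contribute to the dilatino terms. There are four contributions.

**Connection.** Integrating (B.3) with the lowest order expressions (2.4) gives

$$\Omega^{I(2)}_{ij}=du\,\Big(\tfrac i2\sigma_IH_{ijk}a_I^k-\tfrac i8\bar\Theta\Gamma_{[i}S\Gamma_{j]}\Psi-\tfrac i2r_{I'ij}+i\bar\theta^I\Gamma_{[i}(U_{j]+}\Theta)^I\Big).$$

Contracting with $\frac14J_I^{ij}$, we obtain

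$$K_1=\sum_IJ_I^{ij}\Big(\tfrac i8\sigma_IH_{ijk}a_I^k-\tfrac i{32}\bar\Theta\Gamma_iS\Gamma_j\Psi-\tfrac i8r_{I'ij}+\tfrac i4\bar\theta^I\Gamma_i(U_{j+}\Theta)^I\Big).$$

**Vector vielbein.** Inserting $E^{k(2)}=\frac i2a^kdu$ in the third term of (B.2) gives

$$K_2=\tfrac i{16}\,a\cdot s .$$

**RR bispinor.** By (A.1), the correction to $S$ in the same term contributes $\frac14\bar\theta^1\Gamma^-P^{(2)}\Gamma^-\theta^2$. The first three terms of (B.4) drop out of this contraction. Using $\bar\theta^1\Gamma^kP\Gamma^-\theta^2=s_2^k$, the remaining terms give

$$K_3=\sum_I\Big(\tfrac18\,z_I\cdot s_{I'}-\tfrac i4J_I^{ij}r_{I'ij}\Big).$$

**Dilatino.** Of the last three terms in (B.2) only the final one survives, and it gives

$$K_4=\sum_Iz_I\cdot a_I .$$

Substituting $K=K_1+K_2+K_3+K_4$ into (B.5) yields (4.7). As a check, the same terms $\frac i6K$ are obtained by restricting the quartic string Lagrangian, eq. (2.6) of [10], to our backgrounds and gauge.
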